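\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks[4]
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\capn}{\operatorname{cap}_n}
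\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Sharp capacity decay and Huber's theorem]
{Sharp Capacity Decay and Huber's Theorem under Critical Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete Riemannian manifolds of dimension $n\ge3$ on which the negative part of the Ricci curvature lies in $L^{n/2}$. A logarithmic energy estimate bounds the conformal capacity and shows that every such manifold is conformally parabolic, although its volume may grow arbitrarily fast. This extends the parabolicity theorem of Blanc, Fiala, and Huber to all dimensions. We also prove that a domain in a closed manifold carries a complete conformal metric of this kind if and only if its complement is null for the Hausdorff measure with gauge $(\ln(1/r))^{1-n/2}$. The curvature exponent and the rate of capacity decay cannot be improved.
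\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}

The total negative curvature of a complete surface controls its conformal structure at infinity. Following Blanc and Fiala~\cite{BF}, Huber~\cite{Huber} proved that a complete open surface whose Gaussian curvature has integrable negative part is parabolic. He also proved that it is conformal to a closed surface with finitely many points removed.

In dimension $n\ge3$, let $\rho_g\ge0$ be the negative part of the least eigenvalue of $\Ric_g$ relative to $g$, and set $\cK(g;A)=\int_A\rho_g^{n/2}\,\d v_g$. The scale-invariant counterpart of Huber's hypothesis is
\be\label{eq:main}
 \cK(g):=\int_M\rho_g^{n/2}\,\d v_g<\infty .
\ee
The conformally invariant counterpart of parabolicity is $n$-parabolicity, that is, the vanishing of the $n$-capacity of compact sets; see Zorich~\cite{Zorich} for its role in quasiconformal geometry.

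Gallot~\cite{Gallot} estimated volume growth when $\rho_g\in L^q$ with $q>n/2$, and Petersen and Wei~\cite{PW} obtained relative volume comparison in the same range. Carron~\cite[Theorem~2.1]{Carron} showed that
\be\label{eq:carron}
 \vol B_R=O\big(R^n(\ln R)^{n/2-1}\big)\quad\text{ if }\,\rho_g\in L^{n/2}\cap L^q\,\text{ for some }\,q>n/2.
\ee
This growth implies $n$-parabolicity by~\cite[Corollary~3.2]{CHS}. Under \eqref{eq:main} alone there is no volume bound, because of the necks constructed in~\cite[Appendix]{Gallot}. Ma and Qing~\cite[Section~2.3]{MQ} deduced $p$-parabolicity from $\rho_g\in L^{p/2}$ for every $p>n$, and pointed out that the conformal case $p=n$ is out of reach of the volume method.

Compactification has been studied mainly for a complete conformal metric on a domain $\Omega$ of a closed manifold, with complement $E$. Chang, Qing, and Yang~\cite{CQY} proved that $E\subset\Sp^4$ is finite under assumptions that include integrable $Q$-curvature. Carron and Herzlich~\cite{CH} proved finiteness when the full Ricci tensor is in $L^{n/2}$ and the volume growth is controlled, and Chen and Li~\cite{CL} removed the volume assumption. One-sided bounds behave differently. Assuming \eqref{eq:main}, and also that the negative part of the scalar curvature lies in $L^q$ for some $q>n/2$, Ma and Qing~\cite[Theorem~1.1]{MQ} proved that $E$ has zero $n$-capacity. They also gave an example satisfying \eqref{eq:main} with $E$ countably infinite. Recent related work includes the Cohn--Vossen theory of Ma~\cite{Ma} for locally conformally flat manifolds and the capacity estimates of Jin, L\"u, and Yin~\cite{JLY} under pointwise Ricci bounds.

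These results leave the following two questions about~\eqref{eq:main}.
\begin{itemize}
\item[(Q1)] Is every complete noncompact manifold satisfying \eqref{eq:main} $n$-parabolic?
\item[(Q2)] Which compact sets $E$ in a closed manifold are the singular sets of complete conformal metrics satisfying \eqref{eq:main}?
\end{itemize}
We answer both. Our starting point is the argument by which Liu, Tang, and Wang~\cite[Section~2]{LTW} bound the signed mass of solutions of Finsler--Liouville equations. They show that $\nabla\ln v\in L^n$ whenever $v\ge1$ has an integrable $n$-Laplacian of either sign, and then use truncations of $v$ as competitors for the capacity. Neither pointwise asymptotics nor a potential representation is needed. This suits \eqref{eq:main}, which gives no pointwise control.

All manifolds below are smooth, connected, and of dimension $n\ge3$, and have no boundary unless stated otherwise. On a complete manifold $(M,g)$, the geodesic ball of radius $R$ about a fixed point is $B_R$. Balls of a background metric are written $B(x,r)$. We omit the Riemannian measure from integrals when the metric is clear, and we write $a_+=\max\{a,0\}$.

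\begin{defn}
For a compact subset $K$ of an open set $U\subset M$, let
\[
 \capn(K,U)=\inf\Big\{\int_U|\nabla\zeta|^n:\ \zeta\in\Lip_c(U),\ \zeta=1\text{ on }K\Big\}.
\]
The manifold is \emph{$n$-parabolic} if $\capn(K,M)=0$ for every compact $K$. Set
\[
 h(r)=\big(\ln(1/r)\big)^{1-n/2},\quad 0<r<1.
\]
For a subset $E$ of a closed manifold, $\cH^h(E)=0$ means that $E$ has countable covers by balls $B(x_i,r_i)$ with $\sum_ih(r_i)$ arbitrarily small.
\end{defn}

The capacity is conformally invariant. The condition $\cH^h(E)=0$ does not depend on the background metric, since $h(Cr)/h(r)\to1$ as $r\to0$.

Our first theorem holds on every complete noncompact manifold.

\begin{thm}\label{thm:capacity}
Let $(M,g)$ be complete and noncompact. Let $D\subset M$ be a nonempty bounded open set with smooth boundary, outward unit normal $\nu$, and mean curvature $H=\diver_{\pa D}\nu$. Set $D_R=\{x:\dist(x,D)<R\}$. Then, for $0<4r\le R$,
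\be\label{eq:capacity}
 \capn(\overline D,D_R)\le
 \frac{C_n}{[\ln(R/r)]^{n-1}}\int_{\pa D}\Big(H_++\frac1r\Big)^{n-1}
 +\frac{C_n}{[\ln(R/r)]^{n/2}}\,\cK(g;D_R\setminus D),
\ee
where $C_n$ depends only on $n$.
\end{thm}

It gives an affirmative answer to (Q1), even when the curvature integral diverges slowly.

\begin{thm}\label{thm:parabolic}
A complete noncompact manifold $(M,g)$ is $n$-parabolic if
\be\label{eq:slow}
 \liminf_{R\to\infty}\frac{\cK(g;B_R)}{(\ln R)^{n/2}}=0.
\ee
If \eqref{eq:main} holds, then every compact $K\subset M$ satisfies
\be\label{eq:decay}
 (\ln R)^{n/2}\capn(K,B_R)\to0\quad\text{ as }\,R\to\infty.
\ee
\end{thm}

\begin{rem}
(1) To our knowledge, the closest earlier result is the one obtained from \eqref{eq:carron}, which needs a second, supercritical curvature integral. Theorem~\ref{thm:parabolic} assumes no such integral, no Sobolev inequality, and no conformal flatness. It cannot be reduced to a volume estimate: by Proposition~\ref{prop:rate}(2), condition \eqref{eq:main} allows arbitrarily fast volume growth.

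(2) Proposition~\ref{prop:rate}(1) shows that the rate in \eqref{eq:decay} is optimal, and Proposition~\ref{prop:cantor} shows that the power of the logarithm in \eqref{eq:slow} cannot be increased. By Proposition~\ref{prop:exponent}, $q=n/2$ is the only exponent for which $\rho_g\in L^q$ implies $n$-parabolicity. We do not decide whether a finite positive lower limit in \eqref{eq:slow} suffices.
\end{rem}

The next theorem settles (Q2).

\begin{thm}\label{thm:huber}
Let $(X,\bar g)$ be a closed manifold, let $\Omega\subsetneq X$ be a domain, and set $E=X\setminus\Omega$. Then $\Omega$ carries a smooth complete metric $g=e^{2\varphi}\bar g$ with $\cK(g)<\infty$ if and only if
\[
 \cH^h(E)=0.
\]
In that case, given $\delta>0$ and a neighborhood $U$ of $E$, one can choose $g$ so that $g=\bar g$ outside $U$ and $\cK(g)\le\cK(\bar g)+\delta$.
\end{thm}

\begin{rem}
The necessity removes the scalar curvature hypothesis from the $L^{n/2}$ case of~\cite[Theorem~1.1]{MQ}, and its conclusion is strictly stronger than zero $n$-capacity. The sufficiency covers all countable compact sets and some Cantor sets. Remark~\ref{rem:cantor} illustrates both points. When $n=2$, the gauge $h\equiv1$ defines the counting measure, whose finiteness is Huber's conclusion.
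\end{rem}

Parabolicity also forces conformal immersions into the sphere to be injective. We therefore obtain a compactification theorem in which $M$ is not assumed to be a domain. It applies to every noncompact simply connected locally conformally flat manifold, through the developing map.

\begin{cor}\label{cor:immersion}
Let $(M,g_0)$ be a noncompact $n$-manifold and let $\Psi:M\to\Sp^n$ be a conformal immersion. The conformal class of $g_0$ contains a complete metric satisfying \eqref{eq:main} if and only if $\Psi$ is injective and $\cH^h(\Sp^n\setminus\Psi(M))=0$.
\end{cor}

Injectivity theorems of this type go back to Schoen and Yau~\cite{SY}. In~\cite[Corollary~1.2]{MQ}, injectivity is proved for $n\ge5$ and $\rho_g\in L^{n/2}\cap L^q$ with $q>n/2$.

The obstacle in (Q1) is that no equation is given, so we must first find a function with controlled logarithmic energy. We solve $\Delta v=R^{-2}v$ outside $D$. The zeroth-order term bounds $\int v$ by a boundary flux in \eqref{eq:flux}, and this replaces the missing volume estimate. Lemma~\ref{lem:bochner} is a form of the Bochner computation for $\ln v$ due to Cheng and Yau~\cite{CY}. For harmonic $v$, the same completed square underlies the monotonicity formulas of Colding and Minicozzi~\cite{CM} and the Willmore inequality of Agostiniani, Fogagnolo, and Mazzieri~\cite{AFM}. We test it with the truncated logarithm $\ln(1+v/\tau)$, which then also serves as the competitor for the capacity.

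In (Q2), the conformal factor satisfies the $n$-Laplace inequality used in~\cite{MQ0,MQ}, but it is not known to be bounded below. We correct it by a $W^{1,n}$ function to obtain $V\ge1$. The test function of~\cite[Proposition~2.5]{LTW} gives $\nabla\ln V\in L^n$, and this justifies a second test which gives $\sqrt V\in W^{1,n}$. The square root determines the gauge $h$. For the converse, we superpose conformal versions of Gallot's necks on disjoint ranges of scales, chosen from a minimal cover of $E$.

Section~\ref{sec:capacity} contains the proofs of Theorems~\ref{thm:capacity} and~\ref{thm:parabolic}. The necessity in Theorem~\ref{thm:huber} is established in Section~\ref{sec:necessity} and the sufficiency in Section~\ref{sec:construction}. Section~\ref{sec:sharpness} treats Corollary~\ref{cor:immersion} and the examples.

\section{The capacity bound and logarithmic energy}\label{sec:capacity}

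We begin with a pointwise inequality and then integrate it against a logarithmic weight. In this section $\rho=\rho_g$, and $C$ depends only on $n$.

\subsection{A Bochner inequality and logarithmic energy}

\begin{lem}\label{lem:bochner}
Let $\var\ge0$ be a constant, let $u$ be a smooth solution of $\Delta u=|\nabla u|^2-\var$, and set $w=|\nabla u|$. On $\{w>0\}$ define
\[
 \nu=\frac{\nabla u}{w},\quad
 Y=(n-2)\nabla w+\Big(w^2+\frac{\var}{n-2}\Big)\nu.
\]
Then, on this set,
\be\label{eq:bochner}
 \Delta w^{n-2}\ge\frac12w^{n-4}|Y|^2-\big((n-2)\rho+2\var\big)w^{n-2}.
\ee
\end{lem}

\begin{proof}
Write $\nabla w=a\nu+b$ with $b\perp\nu$. Since $\langle\nabla u,\nabla\Delta u\rangle=2w^2a$, Bochner's formula gives
\[
 \frac{\Delta w^{n-2}}{n-2}
 =w^{n-4}\big(|\nabla^2u|^2+(n-4)|\nabla w|^2+2w^2a+w^2\Ric(\nu,\nu)\big).
\]
We have $\nabla^2u(\nu,\cdot)=\d w$, and the trace of $\nabla^2u$ on $\nu^\perp$ is $w^2-\var-a$. Hence
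\[
 |\nabla^2u|^2\ge a^2+2|b|^2+\frac{(w^2-\var-a)^2}{n-1}.
\]
Set $S=\langle Y,\nu\rangle=(n-2)a+w^2+\var/(n-2)$. Expanding both sides shows that
\[
 (n-3)a^2+\frac{(w^2-\var-a)^2}{n-1}+2w^2a
 =\frac{S^2}{n-1}-\frac{2\var w^2}{n-2}+\frac{\var^2}{n-1}\Big(1-\frac1{(n-2)^2}\Big).
\]
The last term is nonnegative. Therefore
\[
 \Delta w^{n-2}\ge w^{n-4}\Big(\frac{n-2}{n-1}S^2+(n-2)^2|b|^2\Big)-\big((n-2)\rho+2\var\big)w^{n-2}.
\]
Since $|Y|^2=S^2+(n-2)^2|b|^2$ and $(n-2)/(n-1)\ge1/2$, this proves \eqref{eq:bochner}.
\end{proof}

Let $D,r,R$ be as in Theorem~\ref{thm:capacity}. By completeness, $\overline{D_R}$ is compact. Choose a bounded connected smooth domain $G\supset\overline{D_R}$ and set $A=G\setminus\overline D$. The coercive linear problem
\[
 \Delta v=R^{-2}v\ \text{ in }A,\quad v=1\ \text{ on }\pa D,
\]
with zero Neumann data on $\pa G$, has a solution $v\in C^\infty(\overline A)$. Each component of $A$ is adjacent to $\pa D$. The maximum principle and Hopf's lemma give $0<v\le1$ on $\overline A$ and $\pa_\nu v<0$ on $\pa D$.

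The function $u=-\ln v$ satisfies the equation of Lemma~\ref{lem:bochner} with $\var=R^{-2}$. On $\pa D$ we have $w>0$, and the two meanings of $\nu$ agree. The divergence theorem gives
\be\label{eq:flux}
 \int_Av=R^2\int_{\pa D}w.
\ee
Integrals involving $Y$ or $\nabla w$ will be taken over $\{w>0\}$.

\begin{lem}\label{lem:integrated}
If $\Phi\ge0$ is Lipschitz on $\overline A$ and vanishes near $\pa G$, then
\begin{align}
 \frac12\int_A\Phi w^{n-4}|Y|^2+\int_A\langle\nabla\Phi,\nabla w^{n-2}\rangle
 \le{}&\int_A\Phi\big((n-2)\rho+2R^{-2}\big)w^{n-2}\notag\\
 &+(n-2)\int_{\pa D}\Phi w^{n-3}(Hw+R^{-2}-w^2).\label{eq:integrated}
\end{align}
\end{lem}

\begin{proof}
Choose smooth nondecreasing functions $\theta_j:[0,\infty)\to[0,1]$ that vanish near zero and increase to one on $(0,\infty)$ as $j\to\infty$. Apply the divergence theorem to the Lipschitz vector field $\Phi\theta_j(w)\nabla w^{n-2}$. The term containing $\theta_j'$ is $(n-2)\Phi\theta_j'(w)w^{n-3}|\nabla w|^2\ge0$, so
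\[
 \int_A\theta_j(w)\big(\Phi\Delta w^{n-2}+\langle\nabla\Phi,\nabla w^{n-2}\rangle\big)
 \le-(n-2)\int_{\pa D}\theta_j(w)\Phi w^{n-3}\pa_\nu w.
\]
As $u$ is constant on $\pa D$, we have $\pa_\nu w=\Delta u-Hw=w^2-R^{-2}-Hw$ there. Insert \eqref{eq:bochner} and let $j\to\infty$. Monotone convergence applies to the term containing $|Y|^2$. All other integrands are bounded, because $n\ge3$ and $|\nabla w|\le|\nabla^2u|$.
\end{proof}

We now choose the weight. Set
\[
 \tau=\Big(\frac rR\Big)^{1/2}\le\frac12,\quad L=\ln\Big(1+\frac1\tau\Big)>1,
\]
and
\[
 \phi=\ln\Big(1+\frac v\tau\Big),\quad \psi=\frac v{v+\tau},\quad
 \eta=\Big(1-\frac{\dist(\cdot,D)}R\Big)_+ .
\]
Then $\phi=L$ and $\eta=1$ on $\pa D$, and $|\nabla\eta|\le1/R$. The inequalities $s/(1+s)\le\ln(1+s)\le s$ give $\psi\le\phi\le(1+\phi)\psi$. Since $\phi\le L$, we obtain
\be\label{eq:weights}
 \nabla\phi=-\psi\nabla u,\quad \psi\le\phi\le2L\psi,\quad 0<\psi\le\min\{1,v/\tau\}.
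\ee

\begin{prop}\label{prop:log-energy}
With this notation,
\be\label{eq:log-energy}
 \int_A|\nabla(\eta\phi)|^n\le CL\int_{\pa D}\Big(H_++\frac1r\Big)^{n-1}+CL^{n/2}\cK(g;D_R\setminus D).
\ee
\end{prop}

\begin{proof}
Set $W=\eta w$. When $n=3$, the power $W^{n-3}$ means one.

\textbf{Step 1:} absorption of the second derivatives.

Use $\Phi=\eta^n\phi$ in \eqref{eq:integrated}. By the definition of $Y$,
\[
 \nabla w^{n-2}=w^{n-3}\Big(Y-\Big(w^2+\frac{R^{-2}}{n-2}\Big)\nu\Big).
\]
From \eqref{eq:weights} and $w^2|Y|\le\frac23w^4+\frac38|Y|^2$, we get
\[
 \eta^n\langle\nabla\phi,\nabla w^{n-2}\rangle
 \ge\eta^n\psi\big(w^n-w^{n-2}|Y|\big)
 \ge\frac13\psi W^n-\frac38\Phi w^{n-4}|Y|^2.
\]
The cutoff term satisfies
\begin{align*}
 \phi\,|\langle\nabla\eta^n,\nabla w^{n-2}\rangle|
 &\le\frac nR\phi\,\eta^{n-1}w^{n-3}\big(|Y|+w^2+R^{-2}\big)\\
 &\le\frac18\Phi w^{n-4}|Y|^2+C\phi\sum_{i=1}^3R^{-i}W^{n-i}.
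\end{align*}
The two terms containing $|Y|^2$ are absorbed by the first integral in \eqref{eq:integrated}, which is finite. Using $\phi\le2L\psi$, we are left with
\begin{align*}
 \frac13\int_A\psi W^n+(n-2)L\int_{\pa D}w^{n-1}
 \le{}&CL\int_A\psi\Big(\rho W^{n-2}+\sum_{i=1}^3R^{-i}W^{n-i}\Big)\\
 &+(n-2)L\int_{\pa D}\big(H_+w^{n-2}+R^{-2}w^{n-3}\big).
\end{align*}
For every $\delta>0$, Young's inequality and $L\ge1$ give
\[
 L\rho W^{n-2}\le\delta W^n+C_\delta(L\rho)^{n/2}\mathbf 1_{D_R},\quad
 LR^{-i}W^{n-i}\le\delta W^n+C_\delta L^nR^{-n},
\]
and
\[
 H_+w^{n-2}+R^{-2}w^{n-3}\le\delta w^{n-1}+C_\delta(H_++r^{-1})^{n-1}.
\]
Let $\mathcal B$ denote the right-hand side of \eqref{eq:log-energy} with $C=1$. Choosing $\delta=\delta(n)$ small yields
\be\label{eq:absorbed}
 \int_A\psi W^n+L\int_{\pa D}w^{n-1}\le C\mathcal B+CL^nR^{-n}\int_A\psi.
\ee

\textbf{Step 2:} the volume term.

Since $2n-5\ge1$, we have $L^{n-1}R^{2-n}\tau^{-1}=r^{2-n}L^{n-1}\tau^{2n-5}\le Cr^{2-n}$. Thus \eqref{eq:flux} and $\psi\le v/\tau$ imply
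\[
 L^nR^{-n}\int_A\psi\le CLr^{2-n}\int_{\pa D}w
 \le\delta L\int_{\pa D}w^{n-1}+C_\delta L\int_{\pa D}r^{1-n}.
\]
For small $\delta$, the first term on the right is absorbed in \eqref{eq:absorbed}. The left-hand side of \eqref{eq:absorbed} is then at most $C\mathcal B$, and hence so is the volume term. Consequently,
\[
 \int_A\psi W^n+L^nR^{-n}\int_A\psi\le C\mathcal B.
\]
Finally, \eqref{eq:weights} gives $|\nabla(\eta\phi)|\le\psi(W+2L/R)$ and $\psi^n\le\psi$. This proves \eqref{eq:log-energy}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:capacity} and~\ref{thm:parabolic}}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Extend $\zeta=\eta\phi/L$ by one on $D$ and by zero outside $G$. This function is Lipschitz and vanishes outside $D_R$. For $0<\delta<1$, the function $(\zeta-\delta)_+/(1-\delta)$ is admissible for $\capn(\overline D,D_R)$. Letting $\delta\downarrow0$, we obtain
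\[
 \capn(\overline D,D_R)\le L^{-n}\int_A|\nabla(\eta\phi)|^n.
\]
Now \eqref{eq:capacity} follows from Proposition~\ref{prop:log-energy} and $L\ge\frac12\ln(R/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $D\supset K$ be a bounded smooth domain, and choose $R_0$ with $D\subset B_{R_0}$. Then $D_{R-R_0}\subset B_R$. For $R\ge R_0+4$, inequality \eqref{eq:capacity} with $r=1$ gives
\[
 \capn(K,M)\le\capn(K,B_R)\le\frac{C(D)}{[\ln(R-R_0)]^{n-1}}+\frac{C_n\,\cK(g;B_R\setminus D)}{[\ln(R-R_0)]^{n/2}}.
\]
Under \eqref{eq:slow}, the right-hand side tends to zero along a sequence of radii. Since $n-1>n/2$, we also have
\[
 \limsup_{R\to\infty}(\ln R)^{n/2}\capn(K,B_R)\le C_n\,\cK(g;M\setminus D).
\]
Under \eqref{eq:main}, letting $D$ exhaust $M$ proves \eqref{eq:decay}.
\end{proof}

\section{Conformal factors and the size of the singular set}\label{sec:necessity}

Let $g=e^{2\varphi}\bar g$ be complete on $\Omega=X\setminus E$, with $\cK(g)<\infty$. We prove that $\cH^h(E)=0$. In this section, derivatives and integrals refer to $\bar g$.

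\subsection{Logarithmic energy and a square-root estimate}

The conformal transformation law is $\Ric_g=\Ric_{\bar g}+\cR[\varphi]$, where
\be\label{eq:ricci-law}
 \cR[\varphi]=-(n-2)(\nabla^2\varphi-\d\varphi\otimes\d\varphi)-\big(\Delta\varphi+(n-2)|\nabla\varphi|^2\big)\bar g.
\ee
The function $\kappa=\rho_ge^{2\varphi}+|\Ric_{\bar g}|$ is continuous on $\Omega$ and belongs to $L^{n/2}(\Omega,\bar g)$, and $\cR[\varphi]\ge-\kappa\bar g$. Taking the trace gives $2(n-1)\Delta\varphi+(n-1)(n-2)|\nabla\varphi|^2\le n\kappa$, and hence
\be\label{eq:scalar}
 \Delta\varphi+\tfrac12|\nabla\varphi|^2\le\kappa\quad\text{ in }\,\Omega.
\ee
Evaluating on $(\nabla\varphi,\nabla\varphi)$ instead gives
\be\label{eq:n-laplace}
 \diver(|\nabla\varphi|^{n-2}\nabla\varphi)\le\kappa|\nabla\varphi|^{n-2}\quad\text{ in }\,\Omega.
\ee
The vector field in \eqref{eq:n-laplace} is $C^1$, and both sides vanish at critical points of $\varphi$.

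By Theorem~\ref{thm:parabolic} and conformal invariance, there are $\eta_j\in\Lip_c(\Omega)$ such that
\be\label{eq:cutoffs}
 0\le\eta_j\le1,\quad \|\nabla\eta_j\|_{L^n}\to0,\quad
 \eta_j=1\text{ on any given compact subset of $\Omega$ for large }j.
\ee
We extend $\eta_j$ by zero to $X$.

\begin{lem}\label{lem:removable}
The set $E$ has zero volume. If $f$ is locally Lipschitz on $\Omega$ and $\nabla f\in L^p(\Omega)$ with $1<p\le n$, then $f\in W^{1,p}(X)$.
\end{lem}

\begin{proof}
Fix a ball $B\Subset\Omega$. Poincar\'e's inequality on $X$, normalized by the mean over $B$, gives $\eta_j\to1$ in $L^n(X)$. Since $\eta_j=0$ on $E$, this set has zero volume. Let $f_k$ be the truncation of $f$ at the levels $\pm k$. By \eqref{eq:cutoffs}, $\eta_jf_k\to f_k$ and $\nabla(\eta_jf_k)\to\nabla f_k$ in $L^p$, so $f_k\in W^{1,p}(X)$. The same Poincar\'e inequality bounds $f_k$ in $W^{1,p}(X)$ uniformly in $k$. Now let $k\to\infty$.
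\end{proof}

The next lemma replaces a lower bound on $\varphi$.

\begin{lem}\label{lem:correction}
There is $\sigma\in W^{1,n}(X)\cap C^1(\Omega)$ such that $V:=\varphi+\sigma\ge1$ on $\Omega$.
\end{lem}

\begin{proof}
Testing \eqref{eq:scalar} with $\eta_j^2$ gives
\[
 \frac14\int\eta_j^2|\nabla\varphi|^2\le\int\kappa+4\int|\nabla\eta_j|^2.
\]
Thus $\varphi\in W^{1,2}(X)$ by Lemma~\ref{lem:removable}. Testing with $\eta_j\xi$, where $0\le\xi\in C^\infty(X)$, and letting $j\to\infty$ shows that $\Delta\varphi\le\kappa$ in the sense of distributions on $X$.

Let $\bar\kappa$ be the mean of $\kappa$ and solve $\Delta\sigma=\bar\kappa-\kappa$ on $X$. Since $n/2>1$, the Calder\'on--Zygmund estimate gives $\sigma\in W^{2,n/2}(X)\subset W^{1,n}(X)$. Local boundedness of $\kappa$ gives $\sigma\in C^1(\Omega)$. The function $V=\varphi+\sigma$ satisfies $\Delta V\le\bar\kappa$ on $X$.

The Green function $\mathcal G$ of $-\Delta$ on $X$ is bounded below, so we may normalize it to be nonnegative. For smooth $\xi\ge0$ with mean $\bar\xi$, the potential $\mathcal G\xi\ge0$ is smooth and solves $-\Delta\mathcal G\xi=\xi-\bar\xi$. Therefore
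\[
 \int V(\xi-\bar\xi)\ge-\bar\kappa\int\mathcal G\xi\ge-C\int\xi.
\]
It follows that $V$ is bounded below. Adding a constant to $\sigma$ gives $V\ge1$.
\end{proof}

When $\varphi\to\infty$ at $E$, the proof of~\cite[Theorem~3.1]{MQ} bounds the $n$-energy of $\varphi$ below the level $T$ by $CT^{n/2}$. We need a bound that is summable over dyadic levels and does not assume this limit.

\begin{prop}\label{prop:sqrt}
The function $V$ satisfies $\sqrt V\in W^{1,n}(X)$.
\end{prop}

\begin{proof}
Set $p=|\nabla\varphi|$. For $0\le\zeta\in\Lip_c(\Omega)$, inequality \eqref{eq:n-laplace} reads
\be\label{eq:weak}
 -\int p^{n-2}\langle\nabla\varphi,\nabla\zeta\rangle\le\int\kappa p^{n-2}\zeta.
\ee
Note also that $p^{n-2}\langle\nabla\varphi,\nabla V\rangle\ge p^n-p^{n-1}|\nabla\sigma|$.

First take $\zeta=\eta_j^nV^{1-n}$ and write $p_j=\eta_jp/V$. Since $V\ge1$ and $\eta_j\le1$,
\[
 (n-1)\int p_j^n\le\int p_j^{n-1}\big((n-1)|\nabla\sigma|+n|\nabla\eta_j|\big)+\int\kappa p_j^{n-2}.
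\]
Young's inequality and Fatou's lemma give $p/V\in L^n$. In particular, $p\in L^n(\{V<T\})$ for every $T>1$.

Next take $\zeta=\eta_j(V^{1-n/2}-T^{1-n/2})_+$ in \eqref{eq:weak}. The term containing $\nabla\eta_j$ is bounded by $\|p\|_{L^n(\{V<T\})}^{n-1}\|\nabla\eta_j\|_{L^n}$ and tends to zero. With $q=p/\sqrt V$, the limit $j\to\infty$ gives
\[
 \frac{n-2}2\int_{\{V<T\}}q^n\le\frac{n-2}2\int_{\{V<T\}}q^{n-1}|\nabla\sigma|+\int_{\{V<T\}}\kappa q^{n-2}.
\]
The left-hand side is finite. By Young's inequality it is at most $C\int(|\nabla\sigma|^n+\kappa^{n/2})$, independently of $T$. Thus $q\in L^n$. Since $|\nabla\sqrt V|\le q+|\nabla\sigma|$, Lemma~\ref{lem:removable} completes the proof.
\end{proof}

\subsection{Necessity in Theorem~\ref{thm:huber}}

As in~\cite{MQ0}, completeness will be tested along a ray. The following lemma supplies such rays.

\begin{lem}\label{lem:rays}
Let $f\in W^{1,n}(X)$ and $x\in X$, and suppose that $\int_{B(x,r)}|\nabla f|^n=o(h(r))$ as $r\to0$. For almost every unit vector $\theta\in T_xX$, there is $r_\theta>0$ such that
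\[
 f(\exp_x(r\theta))^2\le\tfrac12\ln(1/r)\quad\text{for almost every }r\in(0,r_\theta).
\]
\end{lem}

\begin{proof}
Set $F(t,\theta)=f(\exp_x(e^{-t}\theta))$ on $(t_0,\infty)\times\Sp^{n-1}$, with $t_0$ large. In normal coordinates $\bar g$ is comparable to the Euclidean metric, which is conformal to the cylinder. Hence
\[
 \int_t^\infty\int_{\Sp^{n-1}}|\nabla F|^n=o(t^{1-n/2})\quad\text{ as }\,t\to\infty.
\]
Let $\bar F(t)$ be the spherical mean. H\"older's inequality gives
\[
 \sup_{t\le s\le2t}|\bar F(s)-\bar F(t)|\le t^{1-1/n}\,o(t^{1/n-1/2})=o(\sqrt t).
\]
Summing over dyadic intervals, we get $\bar F(t)=o(\sqrt t)$. Poincar\'e's inequality on each sphere gives $F-\bar F\in W^{1,n}((t_0,\infty)\times\Sp^{n-1})$. For almost every $\theta$, the function $F(\cdot,\theta)-\bar F$ therefore belongs to $W^{1,n}(t_0,\infty)$ and is essentially bounded. The assertion follows.
\end{proof}

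\begin{prop}\label{prop:necessity}
The singular set satisfies $\cH^h(E)=0$.
\end{prop}

\begin{proof}
Set $f=\sqrt V+|\sigma|\in W^{1,n}(X)$ and $\d\mu=|\nabla f|^n\,\d v_{\bar g}$. Since $V\ge1$, we have $\varphi\le V+|\sigma|\le f^2$ on $\Omega$. We claim that
\be\label{eq:density}
 \limsup_{r\to0}\frac{\mu(B(x,r))}{h(r)}>0\quad\text{for every }x\in E.
\ee
Otherwise Lemma~\ref{lem:rays} applies at some $x\in E$. Since $E$ has zero volume, there is a geodesic $\gamma(r)=\exp_x(r\theta)$ such that $\gamma(r)\in\Omega$ and $e^{\varphi(\gamma(r))}\le r^{-1/2}$ for almost every $r\in(0,r_\theta)$. Let $(a,b)$ be a component of $\{r\in(0,r_\theta):\gamma(r)\in\Omega\}$. Then $\gamma(a)\in E$. The curve $\gamma|_{(a,b)}$ has finite $g$-length and leaves every compact subset of $\Omega$ as $r\downarrow a$. This contradicts completeness and proves \eqref{eq:density}.

Let $E_k$ be the set of points of $E$ at which the upper limit in \eqref{eq:density} exceeds $1/k$, and let $U\supset E$ be open. Each $x\in E_k$ is the center of a small ball $B(x,r)\subset U$ with $h(5r)\le2h(r)\le2k\mu(B(x,r))$. The Vitali covering lemma gives disjoint balls $B(x_i,r_i)$ of this kind whose fivefold enlargements cover $E_k$. Thus $\sum_ih(5r_i)\le2k\mu(U)$. Since $\mu(E)=0$, we can make $\mu(U)$ arbitrarily small. Hence $\cH^h(E_k)=0$ for all $k$, and $E=\bigcup_kE_k$ is null.
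\end{proof}

\section{Necks of small curvature and complete metrics}\label{sec:construction}

We now construct the metrics in Theorem~\ref{thm:huber}. The background $(X,\bar g)$ is a closed manifold. In Section~\ref{subsec:profiles} it may also be flat $\R^n$, as needed for the examples. Constants may depend on $n$ and $\bar g$. Scale invariance of $\cK$ is used in the following form: for $g=e^{2\varphi}\bar g$ and a function $k\ge0$,
\be\label{eq:scale}
 \Ric_g\ge-k\bar g\ \text{ on }A\quad\Longrightarrow\quad\cK(g;A)\le\int_Ak^{n/2}\,\d v_{\bar g}.
\ee

\subsection{Radial profiles and their superposition}\label{subsec:profiles}

Let $m\in C_c^\infty(\R)$ satisfy $0\le m\le2$, and set
\[
 P(r)=\int_{-\infty}^{t}m(s)\,\d s,\quad t=\ln(1/r).
\]
Then $P'=-m/r$ and $P''=(m+\dot m)/r^2$, where the dot denotes $\d/\d t$. In $\R^n$, formula \eqref{eq:ricci-law} shows that the radial and tangential eigenvalues of $\cR[P(|x|)]$ are
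\[
 -\frac{(n-1)\dot m}{r^2}\quad\text{and}\quad\frac{(n-2)m(2-m)-\dot m}{r^2}.
\]
On a closed manifold, the distance $r$ from a point satisfies $\nabla^2r=r^{-1}(\bar g-\d r^2)+O(r)$ for $r\le e^{-a_*}$, uniformly in the point, where $a_*=a_*(\bar g)\ge0$. In this range we therefore have
\be\label{eq:radial}
 \cR[P(r)]\ge-\Big(\frac{(n-1)\dot m_+}{r^2}+C\Big)\bar g.
\ee
In $\R^n$ we can take $C=0$ and $a_*=0$. Thus, in the flat case, only an increase of $m$ produces negative curvature.

Fix a smooth $\chi:\R\to[0,2]$ supported in $[1/10,9/10]$, with $\int\chi=3/2$. For an interval $I=[a,a+\ell]$, let $P_I$ be the profile with $m(t)=\chi((t-a)/\ell)$. Then $P_I\ge0$ and
\be\label{eq:plateau}
 P_I(r)=0\ \text{ for }r\ge e^{-a-\ell/10},\quad
 P_I(r)=\tfrac32\ell\ \text{ for }r\le e^{-a-9\ell/10}.
\ee
We call a set \emph{$d$-separated} if its distinct points are at distance at least $d$.

\begin{lem}\label{lem:superposition}
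Let $I_i=[a_i,a_i+\ell_i]$, $1\le i\le Q$, satisfy $a_1\ge a_*$, $\ell_i\ge11$, and $a_{i+1}\ge a_i+\ell_i$. Let $S_i\subset X$ be finite and $e^{-a_i}$-separated, and set
\[
 \varphi=\sum_{i=1}^Q\varphi_i,\quad\varphi_i=\sum_{x\in S_i}P_{I_i}(\dist(x,\cdot)).
\]
Then $\varphi$ is smooth and, with $C$ depending only on $n$ and $\bar g$,
\[
 \cK(e^{2\varphi}\bar g)\le\cK(\bar g)+C\sum_{i=1}^Q\#S_i\,\ell_i^{1-n/2}.
\]
\end{lem}

\begin{proof}
Smoothness follows from \eqref{eq:plateau}. The summands of $\varphi_i$ are supported in disjoint closed balls of radius $s_i=e^{-a_i-\ell_i/10}\le e^{-a_i}/3$. Hence $|\nabla\varphi_i|\le2e^{a_i+\ell_i}$ and $|\nabla^2\varphi_i|\le Ce^{2(a_i+\ell_i)}$. Summing geometric series shows that $\xi_i=\sum_{j<i}\varphi_j$ satisfies
\[
 |\nabla\xi_i|\le Ce^{a_i},\quad|\nabla^2\xi_i|\le Ce^{2a_i}.
\]
Set $g_0=\bar g$ and $g_i=e^{2(\xi_i+\varphi_i)}\bar g$. By \eqref{eq:ricci-law},
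\[
 \cR[\xi_i+\varphi_i]\ge\cR[\xi_i]+\cR[\varphi_i]-C|\nabla\xi_i||\nabla\varphi_i|\,\bar g.
\]
On $B(x,s_i)$, with $x\in S_i$ and $r=\dist(x,\cdot)$, we have $|\nabla\varphi_i|\le2/r$ and $1\le e^{2a_i}\le e^{a_i}/r$. Estimate \eqref{eq:radial} then gives
\[
 \Ric_{g_i}\ge-C\Big(\frac{\mathbf 1_{\{\ln(1/r)\in I_i\}}}{\ell_ir^2}+\frac{e^{a_i}}r\Big)\bar g.
\]
By \eqref{eq:scale} and polar integration,
\[
 \cK(g_i;B(x,s_i))\le C\big(\ell_i^{1-n/2}+(e^{a_i}s_i)^{n/2}\big)
 =C\big(\ell_i^{1-n/2}+e^{-n\ell_i/20}\big)\le C\ell_i^{1-n/2}.
\]
Outside these balls $g_i=g_{i-1}$. Thus $\cK(g_i)\le\cK(g_{i-1})+C\#S_i\,\ell_i^{1-n/2}$, and summation proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:huber}}

We first move $E$ a unit distance away, using an arbitrarily small amount of negative curvature.

\begin{prop}\label{prop:one-step}
Let $(X,\bar g)$ be closed, and let $E\ne\varnothing$ be compact with $\cH^h(E)=0$. For every open $U$ with $E\subset U\subsetneq X$ and every $\delta>0$, there is $0\le\varphi\in C_c^\infty(U)$ such that $g=e^{2\varphi}\bar g$ satisfies
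\[
 \cK(g)\le\cK(\bar g)+\delta,\quad\dist_g(E,X\setminus U)\ge1.
\]
\end{prop}

\begin{proof}
Set $r_k=\exp(-4^k)$ and $J=2^{n-2}\ge2$, so that $h(r_k)=J^{-k}$. Let $\beta>0$ be small.

\textbf{Step 1:} a minimal cover.

Rounding a radius up to the next $r_k$ multiplies $h$ by at most $J$. By compactness, $E$ therefore has a finite cover by open balls with radii among the $r_k$, for which the sum of the values of $h$ is less than $\beta$. Choose such a cover with the least number of balls, and let $Z_k$ be the set of centers of its balls of radius $r_k$. Then
\be\label{eq:cover}
 \sum_k\#Z_k\,J^{-k}<\beta.
\ee
Every ball of the cover meets $E$. All indices with $Z_k\ne\varnothing$ are as large as we wish if $\beta$ is small, and only these indices are considered below.

A ball $B(x,r_{k-1}/2)$ contains fewer than $J$ points of $Z_k$. Otherwise $J$ balls of the cover could be replaced by the single ball $B(x,r_{k-1})$ without changing the sum in \eqref{eq:cover}.

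\textbf{Step 2:} choice of scales.

Divide $[4^{k-1},4^k]$ into $9J$ intervals of equal length $\ell=4^k/(12J)\ge11$. Call $x\in Z_k$ \emph{good} for such an interval $I=[a,a+\ell]$ if no $y\in Z_k$ satisfies
\[
 e^{-a-\ell}\le\dist(x,y)<e^{-a}.
\]
Each $y$ satisfies this condition for at most one $I$. Unless $I$ is the first interval, it forces $y\in B(x,r_{k-1}/2)$. By Step~1, each $x\in Z_k$ is good for at least $8J$ intervals.

Let $S_I$ be a maximal $e^{-a}$-separated subset of the points that are good for $I$, and define
\[
 \varphi=\sum_k\ \sum_{I\subset[4^{k-1},4^k]}\ \sum_{y\in S_I}P_I(\dist(y,\cdot)).
\]
The terms with index $k$ are supported within distance $2r_{k-1}$ of $E$, so $\varphi\in C_c^\infty(U)$ for small $\beta$. All the intervals have disjoint interiors. Lemma~\ref{lem:superposition} and \eqref{eq:cover} give
\[
 \cK(e^{2\varphi}\bar g)-\cK(\bar g)\le C\sum_k9J\,\#Z_k\Big(\frac{4^k}{12J}\Big)^{1-n/2}\le C\beta,
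\]
which is at most $\delta$ for small $\beta$.

\textbf{Step 3:} the distance estimate.

Let $x\in Z_k$ be good for $I=[a,a+\ell]$. By maximality, some $y\in S_I$ has $\dist(x,y)<e^{-a}$. Since $x$ is good, $\dist(x,y)<e^{-a-\ell}$. As $r_k\le e^{-a-\ell}$ and $e^{\ell/10}\ge3$, we obtain
\[
 B(x,2r_k)\subset B(y,3e^{-a-\ell})\subset B(y,e^{-a-9\ell/10}).
\]
By \eqref{eq:plateau}, each good interval contributes $3\ell/2$ to $\varphi$ on $B(x,2r_k)$. Hence $\varphi\ge12J\ell=4^k$ there. For small $\beta$ this ball lies in $U$. A curve from $X\setminus U$ to $E$ crosses one of the annuli $B(x,2r_k)\setminus B(x,r_k)$, so its $g$-length is at least $\exp(4^k)r_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:huber}]
Necessity is Proposition~\ref{prop:necessity}. Suppose that $\cH^h(E)=0$. Set $g_0=\bar g$ and choose an open set $U_1\ne X$ with $E\subset U_1\subset U$. Given $g_{j-1}$ and $U_j$, apply Proposition~\ref{prop:one-step} with background $g_{j-1}$. It gives a smooth conformal metric $g_j\ge g_{j-1}$ on $X$, equal to $g_{j-1}$ outside $U_j$, such that
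\[
 \cK(g_j)\le\cK(g_{j-1})+2^{-j}\delta,\quad\dist_{g_j}(E,X\setminus U_j)\ge1.
\]
Set $U_{j+1}=\{x:\dist_{g_j}(x,E)<2^{-j}\}$. Then $\overline{U_{j+1}}\subset U_j$ and $\bigcap_j\overline{U_j}=E$.

On each compact subset of $\Omega$ the sequence $g_j$ is eventually constant. It therefore defines a smooth conformal metric $g$ on $\Omega$, with $g\ge g_j$ for all $j$. A divergent curve in $\Omega$ crosses $U_j\setminus U_{j+1}$ for every large $j$, and each crossing has length at least $1/2$. Thus $g$ is complete. Fatou's lemma gives $\cK(g)\le\cK(\bar g)+\delta$.
\end{proof}

\section{Geometric consequences and optimality}\label{sec:sharpness}

We first apply the main theorems to conformal immersions and to nonparabolic conformal classes. We then use the profiles of Section~\ref{subsec:profiles} to test the rates in Theorem~\ref{thm:parabolic}.

\subsection{Conformal immersions and curvature growth}

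We use the following result~\cite[Theorem~1.3]{MQ}: for $n\ge3$, a conformal immersion of a complete noncompact $n$-parabolic $n$-manifold into $\Sp^n$ is injective. It is a conformal case of the global homeomorphism theorem discussed in~\cite{Zorich}.

\begin{proof}[Proof of Corollary~\ref{cor:immersion}]
If a complete metric in the class satisfies \eqref{eq:main}, it is $n$-parabolic by Theorem~\ref{thm:parabolic}. Thus $\Psi$ is a conformal diffeomorphism onto a proper subdomain of $\Sp^n$, and Theorem~\ref{thm:huber} gives the condition on the complement. Conversely, pull back the metric on $\Psi(M)$ provided by Theorem~\ref{thm:huber}.
\end{proof}

\begin{cor}
Suppose that $(M,g_0)$ is not $n$-parabolic, and let $g$ be a complete metric conformal to a metric bi-Lipschitz equivalent to $g_0$. Then $\cK(g;B_R)\ge c(\ln R)^{n/2}$ for some $c>0$ and all large $R$.
\end{cor}

\begin{proof}
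The $n$-capacities of $g$ and $g_0$ are comparable. Hence $g$ is not $n$-parabolic, and \eqref{eq:slow} fails.
\end{proof}

This applies to hyperbolic space and, by Friedrichs' inequality, to the interior of any compact Riemannian manifold with nonempty boundary. For metrics conformal to such an interior, Chen and Li~\cite[Corollary~1.5]{CL} proved the divergence of $\int|\Ric_g|^{n/2}\,\d v_g$.

\subsection{Optimality of the rates and of the exponent}

Write $\zeta_B$ for the mean of $\zeta$ over a Euclidean ball $B$. If $B'\subset B$ are balls of radii $s'$ and $s$, Trudinger's inequality~\cite{Trudinger} on $B$ and Jensen's inequality on $B'$ give
\be\label{eq:means}
 |\zeta_B-\zeta_{B'}|\le C_n\big(1+\ln(s/s')\big)^{1-1/n}\|\nabla\zeta\|_{L^n(B)}.
\ee
The second part of the next proposition is a variant of Gallot's examples, included for comparison.

\begin{prop}\label{prop:rate}
Each of the following properties holds for some complete conformal metric $g$ on $\R^n$ with $\cK(g)<\infty$.
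\begin{enumerate}
\item Given a positive function $\omega$ with $\omega(R)\to0$ as $R\to\infty$, the closed Euclidean unit ball $K$ satisfies
\[
 \limsup_{R\to\infty}\frac{(\ln R)^{n/2}\capn(K,B_R)}{\omega(R)}=\infty.
\]
\item Given a nondecreasing function $\Theta$, one has $\vol_gB_R\ge\Theta(R)$ for all large $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the origin as base point and set $z_j=3je_1$. In both cases $g=e^{2\varphi}|\d x|^2$, where $\varphi\ge0$ is a locally finite sum of radial profiles with disjoint supports. In particular, $g$ is complete.

(1) For large $\ell_j$, choose a $(2/\ell_j)$-separated set $S_j\subset B(z_j,1/2)$ with
\[
 2^{-j}\ell_j^{n/2-1}\le\#S_j\le2^{1-j}\ell_j^{n/2-1}.
\]
At each point of $S_j$ place the profile $P_{I_j}$ with $I_j=[\ell_j/10,11\ell_j/10]$. By \eqref{eq:scale} and \eqref{eq:radial}, $\cK(g)\le C\sum_j2^{-j}$. For $x\in S_j$ we have $\varphi=3\ell_j/2$ on $B(x,e^{-\ell_j})$. Hence $B(x,e^{-\ell_j}/2)$ is disjoint from $B_{R_j}$, where $R_j=e^{\ell_j/2}/2$.

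Let $\zeta$ be admissible for $\capn(K,B_{R_j})$, and suppose that $\int|\nabla\zeta|^n\le\ell_j^{-n/2}$. Two applications of \eqref{eq:means} in $B(0,4j)$ give
\[
 |1-\zeta_{B(x,1/\ell_j)}|\le C\ell_j^{-1/2}\ln(4j\ell_j)\le\tfrac12,\quad x\in S_j,
\]
if $\ell_j$ is large. Since $\zeta$ vanishes on $B(x,e^{-\ell_j}/2)$, a third application shows that its energy in $B(x,1/\ell_j)$ is at least $c\ell_j^{1-n}$. These balls are disjoint, so
\[
 \capn(K,B_{R_j})\ge\min\{\ell_j^{-n/2},\,c\,\#S_j\,\ell_j^{1-n}\}\ge c\,2^{-j}(\ln R_j)^{-n/2}.
\]
It remains to take $\ell_j$ so large that also $\omega(R_j)\le4^{-j}$.

(2) Let $m$ vanish for $t\le\ell$ and increase to $2$ on $[\ell,2\ell]$, with $\dot m\le4/\ell$. Keep $m=2$ until the first time $t_*\ge2\ell$ at which $\int_0^{t_*}m=t_*$, and let it decrease to zero on $[t_*,t_*+1]$. The resulting profile is supported in a closed ball of radius $e^{-\ell}$ and contributes at most $C\ell^{1-n/2}$ to $\cK$.

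On this ball the metric is $y^2(\d t^2+g_{\Sp^{n-1}})$, where $y=\exp(\int_0^tm-t)$. We have $y\le e^{t-2\ell}$ on $[\ell,2\ell]$, $y=e^{t-t_*}$ on $[2\ell,t_*]$, and $e^{t_*-t}\le y\le e^{2+t_*-t}$ for $t\ge t_*$. Thus the ball has $g$-radius less than $10$ and volume at least $c_n>0$, for every $\ell$. By taking $\ell$ large, we can place any finite number of these balls disjointly in $B(z_j,1)$, with total contribution at most $2^{-j}$ to $\cK$. They lie in $B_{20j}$, as one sees by following a segment from the origin and going around the balls that it meets. Choose their number to exceed $\Theta(20j+20)/c_n$.
\end{proof}

For the next example fix $\lambda>1$, set $d_j=\exp(-\lambda^j)$, and choose $j_0$ with $(\lambda-1)\lambda^{j_0}\ge20$. For $j\ge j_0$, define
\[
 S_j=\Big\{\sum_{i=j_0}^j2\epsilon_id_ie_1:\epsilon_i\in\{0,1\}\Big\},\quad
 E_\lambda=\Big\{\sum_{i=j_0}^\infty2\epsilon_id_ie_1:\epsilon_i\in\{0,1\}\Big\}\subset\R^n.
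\]
The set $S_j\subset E_\lambda$ has $2^{j-j_0+1}$ points and is $d_j$-separated. Every point of the Cantor set $E_\lambda$ is within distance $3d_{j+1}$ of $S_j$.

\begin{prop}\label{prop:cantor}
For every $\var>0$ there is a complete manifold that is not $n$-parabolic and satisfies $\cK(g;B_R)\le C(\ln R)^{n/2+\var}$ for all large $R$.
\end{prop}

\begin{proof}
Choose $\lambda$ with $\lambda^{n-1+\var}=2$. On $M=\R^n\setminus E_\lambda$ set
\[
 g=e^{2\varphi}|\d x|^2,\quad\varphi=\sum_{j\ge j_0}\sum_{x\in S_j}P_{[\lambda^j,\lambda^{j+1}]}(|\cdot-x|).
\]
The terms with index $j$ are supported within distance $d_j$ of $E_\lambda$, so the sum is locally finite on $M$. If $\dist(y,E_\lambda)<2d_{j+1}$, then $\dist(y,S_i)\le5d_{i+1}$ for $j_0\le i\le j$. By \eqref{eq:plateau} and $e^2>5$, we get $\varphi(y)\ge\frac32(\lambda^{j+1}-\lambda^{j_0})$. For large $j$, the set $\{\dist(\cdot,E_\lambda)\le d_{j+1}\}$ is therefore at $g$-distance at least $R_j=c\exp(\lambda^{j+1}/2)$ from the base point. Together with $\varphi\ge0$, this proves completeness. Only terms with index at most $j$ are nonzero on $B_{R_j}$, so Lemma~\ref{lem:superposition} gives
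\[
 \cK(g;B_{R_j})\le C\sum_{i=j_0}^j2^i\lambda^{i(1-n/2)}\le C\lambda^{j(n/2+\var)}\le C(\ln R_j)^{n/2+\var}.
\]
Since $\ln R_{j+1}\le C\ln R_j$, the bound holds for all large radii.

Let $\zeta\in\Lip_c(M)$ equal one on a fixed closed Euclidean ball $K\subset M$, and let $m_j$ be the average of the means $\zeta_{B(x,d_j/2)}$ over $x\in S_j$. These balls are disjoint, and each contains two balls of the next generation. By \eqref{eq:means} and H\"older's inequality,
\[
 |m_{j+1}-m_j|\le C(\lambda^{n-1}/2)^{j/n}\|\nabla\zeta\|_{L^n},\quad|1-m_{j_0}|\le C\|\nabla\zeta\|_{L^n}.
\]
Since $\lambda^{n-1}<2$ and $m_j=0$ for large $j$, summation gives $1\le C\|\nabla\zeta\|_{L^n}$. Thus $\capn(K,M)>0$.
\end{proof}

\begin{rem}\label{rem:cantor}
Cover $E_\lambda$ by the balls $B(x,3d_{j+1})$, $x\in S_j$. This shows that $\cH^h(E_\lambda)=0$ if $\lambda^{n/2-1}>2$. By subadditivity, it also shows that $E_\lambda$ has zero $n$-capacity in a large ball if $\lambda^{n-1}>2$. When $\lambda^{n/2-1}\le2$, the natural probability measure on $E_\lambda$ gives mass at most $C2^{-j}\le Ch(r)$ to any ball of radius $r\in[d_{j+1}/4,d_j/4)$, so $E_\lambda$ is not $\cH^h$-null. Regard $E_\lambda$ as a subset of $\Sp^n$. By Theorem~\ref{thm:huber}, it is the singular set of a complete conformal metric satisfying \eqref{eq:main} exactly when $\lambda>2^{2/(n-2)}$. For $2^{1/(n-1)}<\lambda\le2^{2/(n-2)}$, no such metric exists although the capacity vanishes.
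\end{rem}

\begin{prop}\label{prop:exponent}
For every $q\in(0,\infty]$ with $q\ne n/2$, there is a complete manifold with $\rho_g\in L^q$ that is not $n$-parabolic.
\end{prop}

\begin{proof}
For $q>n/2$, take a smooth metric $\d r^2+y(r)^2g_{\Sp^{n-1}}$ on $\R^n$ with $y=r(\ln r)^2$ for large $r$. Its sectional curvatures are $O(r^{-2})$, so $\rho_g\in L^q$. H\"older's inequality along rays gives
\[
 \capn(\{r\le1\},\R^n)\ge|\Sp^{n-1}|\Big(\int_1^\infty\frac{\d r}{y}\Big)^{1-n}>0.
\]

For $q<n/2$, fix a smooth closed convex hypersurface $\Sigma\subset\R^{n+1}$ containing three disjoint closed flat unit balls. Fix also a smooth compact neck joining two copies of $\R^n\setminus B(0,1)$. Take one copy of $\Sigma$ for each vertex of the rooted binary tree. For an edge between generations $j-1$ and $j$, use one flat ball in each of the two copies, remove the concentric ball of radius $\delta_j=e^{-j^2}$, and insert the neck scaled by $\delta_j$. The resulting manifold is complete, since distinct necks are a definite distance apart. As $\Ric_\Sigma\ge0$,
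\[
 \int\rho_g^q\,\d v_g\le C\sum_j2^j\delta_j^{n-2q}<\infty.
\]
Call the complement of the three unit balls in a copy of $\Sigma$ its core. Let $\zeta$ be Lipschitz, compactly supported, and equal to one on the root core. Poincar\'e's inequality along a chain of $O(j^2)$ dyadic annuli bounds the difference of the means of $\zeta$ on adjacent cores by $Cj^2\|\nabla\zeta\|_{L^n(T)}$, where $T$ is the union of the two copies and their neck. The sets $T$ have bounded overlap. Averaging over the $2^j$ edges of generation $j$ and summing in $j$ gives
\[
 1\le C\sum_jj^22^{-j/n}\|\nabla\zeta\|_{L^n}.
\]
The closed root core therefore has positive capacity.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFM} V. Agostiniani, M. Fogagnolo, and L. Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

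\bibitem{BF} C. Blanc and F. Fiala, \emph{Le type d'une surface et sa courbure totale}, Comment. Math. Helv. \textbf{14} (1942), 230--233.

\bibitem{Carron} G. Carron, \emph{Euclidean volume growth for complete Riemannian manifolds}, Milan J. Math. \textbf{88} (2020), 455--478; arXiv:2003.04009.

\bibitem{CH} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact conformally flat manifolds}, Comment. Math. Helv. \textbf{77} (2002), 192--220.

\bibitem{CQY} S.-Y. A. Chang, J. Qing, and P. C. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. \textbf{142} (2000), 65--93.

\bibitem{CL} B. Chen and Y. Li, \emph{Huber's theorem for manifolds with $L^{n/2}$ integrable Ricci curvatures}, arXiv:2111.07120.

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

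\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Ricci curvature and monotonicity for harmonic functions}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 1045--1059.

\bibitem{CHS} T. Coulhon, I. Holopainen, and L. Saloff-Coste, \emph{Harnack inequality and hyperbolicity for subelliptic $p$-Laplacians with applications to Picard type theorems}, Geom. Funct. Anal. \textbf{11} (2001), 1139--1191.

\bibitem{Gallot} S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque \textbf{157--158} (1988), 191--216.

\bibitem{Huber} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{JLY} X. Jin, Z. L\"u, and J. Yin, \emph{Estimates of $p$-capacity for manifolds with Ricci curvature bounded from below}, arXiv:2607.16025.

\bibitem{LTW} Y. Liu, Z. Tang, and H. Wang, \emph{Sharp signed mass and rigidity for critical Finsler--Liouville equations}, arXiv preprint, October 2026.

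\bibitem{Ma} S. Ma, \emph{Cohn-Vossen theory for locally conformally flat manifolds}, arXiv:2606.13979.

\bibitem{MQ0} S. Ma and J. Qing, \emph{On $n$-superharmonic functions and some geometric applications}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1810.10561.

\bibitem{MQ} S. Ma and J. Qing, \emph{On Huber-type theorems in general dimensions}, Adv. Math. \textbf{395} (2022), 108145. Statement numbers refer to arXiv:2012.01621.

\bibitem{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Trudinger} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

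\bibitem{Zorich} V. A. Zorich, \emph{Quasi-conformal maps and the asymptotic geometry of manifolds}, Russian Math. Surveys \textbf{57} (2002), 437--462.

\end{thebibliography}

\end{document}
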